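\documentclass{bmcart}
\usepackage{amsmath}
\usepackage{braket}
\usepackage[utf8]{inputenc}

\startlocaldefs
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}
\endlocaldefs

\begin{document}
\begin{frontmatter}
\begin{fmbox}
\dochead{Research}
\title{Digital quantum simulation of quantum gravitational entanglement with many oscillators and optimal cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\end{fmbox}

\begin{abstractbox}
\begin{abstract}
The quartic Hamiltonian through which gravitons entangle moving oscillators has been simulated on qubits for two oscillators with at most two excitations each. We extend the simulation to any number of excitations and to any network of $M$ oscillators, with a nonperturbative error bound whose exponent is optimal. For coupling $g$ and time $t$, $O(M\log\log M)$ qubits suffice whenever $gt\ln M\le\kappa<\Gamma(1/4)^4/(64\pi)\approx0.859$. This constant is sharp: above it, there are networks for which two consecutive cutoffs, however large, give asymptotically orthogonal states. For two oscillators and six qubits, the noiseless infidelity drops from order $(gt)^4$ to order $(gt)^{16}$, with fewer CNOT gates than before. All results are analytical.
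\end{abstract}
\end{abstractbox}
\end{frontmatter}

\section*{Introduction}

Whether gravity is quantum might be decided by checking if it can entangle two masses \cite{bose17,marletto}. Bose, Mazumdar, Schut and Toro\v{s} \cite{bose22} worked out this mechanism for two trapped particles. When the motion of the particles is taken into account, graviton exchange produces a quartic interaction that creates two excitations in each trap. The effect is far too weak for present experiments, which makes it a natural target for quantum simulators.

Sab\'in \cite{sabin} digitized this interaction and ran it on an IBM device, with six qubits and nine CNOT gates. Each oscillator was limited to two excitations, and the fidelity, reported above $90\%$, was evaluated at leading order in perturbation theory. The extension to more excitations and more modes was proposed there as the next step. Later simulations dealt with quadratic Hamiltonians, such as linearized gravitational optomechanics \cite{rufo} and single-mode squeezing in a compact encoding \cite{li}.

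The obstacle to that extension is the cutoff on the number of excitations. The bounds of Tong et al.\ \cite{tong} require the number-changing terms to grow sublinearly with the occupation, whereas here they grow quadratically. Energy-based bounds \cite{yang} need the energy to control the occupation, which fails here. A posteriori bounds \cite{woods,etienney} take the truncated solution as an input. Moreover, there may be no limit to converge to. The single-mode operators $a^{\dagger k}+a^k$ with $k\ge3$ have many self-adjoint extensions \cite{fischer}, and even and odd cutoffs select different ones \cite{ashhab}. Recent work describes the semiclassical motion under these extensions \cite{teretenkov} and gives a numerical test of uniqueness for single-mode polynomials \cite{when}. To our knowledge, it is not known how accurately a Hamiltonian of this kind determines the evolution of the ground state, or which cutoff is needed when many modes interact.

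Here we answer both questions for the gravitational Hamiltonian. Let $\eps=gt$ be the dimensionless time. For any network of $M$ oscillators, we prove that keeping $L\simeq\lambda/\eps$ even Fock states per oscillator gives an error of at most
\[
\sqrt M\,e^{-[I(\lambda)-o(1)]/\eps}\qquad(\eps\to0).
\]
The function $I$ is explicit, and it increases to the finite limit $\gamma=\Gamma(1/4)^4/(128\pi)$. No other encoding with $L$ states per oscillator has a better worst-case exponent. For two oscillators, the dependence on the cutoff never falls below $e^{-[\gamma+o(1)]/\eps}$. For networks, these results give a sharp threshold at $\eps\ln M=2\gamma$, below which we obtain efficient circuits. We also combine standard state-preparation tools into small circuits that improve on that of \cite{sabin}. We report no hardware runs or numerical simulations.

The next section sets up the model and the circuits. After that we bound their fidelity from both sides, and we close with a discussion. An Appendix contains the asymptotic analysis behind the optimality statements.

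\section*{Digitization}

The Hamiltonian simulated in \cite{sabin} is $-\hbar g(a^{\dagger2}b^{\dagger2}+a^2b^2)$, where $g=9G\hbar\omega_m^2/(16c^4d)$ for traps of frequency $\omega_m$ at a distance $d$ \cite{bose22}. We consider its pairwise extension $H=-\hbar gK$ to $M$ oscillators:
\begin{equation}\label{eq:K}
K=D+\sum_{i<j}J_{ij}K_{ij},\qquad K_{ij}=a_i^{\dagger2}a_j^{\dagger2}+a_i^2a_j^2,\qquad \sum_{j\ne i}|J_{ij}|\le1 .
\end{equation}
The couplings $J_{ij}=J_{ji}$ are real and may have any range. The last condition only fixes $g$ as a bound on the total coupling of each oscillator. The term $D$ is any real function of the number operators, so it can include the trap energies and Kerr terms. The case of \cite{sabin} is $M=2$, $J_{12}=1$, $D=0$, and we call it \emph{the pair}.

We start from the ground state $\ket{\mathbf 0}$ of the traps. Since $K$ preserves the parity of each oscillator, we keep only even Fock states, as was done for squeezing in \cite{li}. We refer to $\ket{2n}$ as \emph{level} $n$, so that
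\begin{equation}
a^{\dagger2}\ket{2n-2}=\sqrt{\beta_n}\,\ket{2n},\qquad \beta_n=2n(2n-1).
\end{equation}
Let $P_L$ project on the configurations with all levels $n_i\le L-1$. Writing each level in binary takes $\lceil\log_2L\rceil$ qubits per oscillator, and the state to be prepared is
\begin{equation}
\psi_L(\eps)=e^{i\eps P_LKP_L}\ket{\mathbf 0},\qquad \eps=gt\ge0 .
\end{equation}

We must also specify what $\psi_L$ approximates. On finite combinations of Fock states $K$ is real and symmetric, so it has self-adjoint extensions by von Neumann's conjugation theorem. An \emph{exact state} is $\psi=e^{i\eps\tilde K}\ket{\mathbf 0}$ for any such extension $\tilde K$. More generally, an \emph{$L$-completion} is any self-adjoint $\tilde K$ whose domain contains the range of $P_L$ and which satisfies $\tilde KP_L=KP_L$. Every self-adjoint extension is an $L$-completion, and so is $P_NKP_N$ for $N>L$. Completions also allow for arbitrary new physics above the cutoff.

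Consider first the pair. The operator $K$ connects $\ket{2n-2}_A\ket{2n-2}_B$ to $\ket{2n}_A\ket{2n}_B$ with amplitude $\beta_n$. Therefore
\begin{equation}\label{eq:chain}
\psi_L=\sum_{n=0}^{L-1}i^n\phi_n^{(L)}\ket{2n}_A\ket{2n}_B,\qquad
\frac{d\phi_n^{(L)}}{d\eps}=\beta_n\phi_{n-1}^{(L)}-\beta_{n+1}\phi_{n+1}^{(L)},
\end{equation}
with real amplitudes, $\phi_n^{(L)}(0)=\delta_{n0}$ and $\phi_L^{(L)}=0$. This is a Schmidt decomposition, and its coefficients follow classically from an $L\times L$ matrix exponential. For $L=2^q$ we can then proceed as in \cite{plesch}. We prepare $\sum_ni^n\phi_n^{(L)}\ket n$ on the $q$ qubits of $A$, and apply one CNOT from each of them to its partner in $B$. The first stage costs at most $2^q-2$ CNOT gates for the real amplitudes \cite{mottonen}, and the phases $i^n$ are single-qubit gates.

For $q=1$ the whole circuit is $e^{2i\eps\sigma_x}$ followed by one CNOT. It gives
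\[
\psi_2=\cos2\eps\,\ket0_A\ket0_B+i\sin2\eps\,\ket2_A\ket2_B,
\]
which is the state generated by the six-qubit Hamiltonian of \cite{sabin}. For $q=2$ the first stage needs one CNOT, by the Schmidt decomposition of a two-qubit state, so the total is three.

For $q=3$ the first stage needs three CNOT gates \cite{znidaric}. We recall the argument in order to count gates on a line. A controlled reflection costs one CNOT and can send any target state to any other, up to a phase. Write the three-qubit state as $\ket0\ket\alpha+\ket1\ket{\alpha'}$. Some nontrivial combination of $\alpha$ and $\alpha'$ has vanishing determinant as a $2\times2$ matrix, so local rotations make $\ket\alpha\propto\ket{00}$. A controlled reflection $2\to3$ then makes $\alpha'$ a product, leaving
\[
c_0\ket{000}+c_1\ket1\ket u\ket v .
\]
Two more, $1\to2$ and $1\to3$, give a product state. On a line we instead send $\ket u$ to $\ket1$ by $1\to2$, send $\ket v$ to $\ket0$ by $2\to3$, and apply a CNOT $1\to2$. Reversing these steps prepares the state. The total is six CNOT gates. On IBM's heavy-hexagon layout it is seven, with no SWAP, if qubit 2 sits at a vertex of degree three.

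For a network, we implement the time evolution itself with a product formula. Take $D=0$ and let $N_J$ be the number of nonzero couplings. A Suzuki formula of fixed even order $k$ with $r$ steps has error $O(\alpha_k\eps^{k+1}/r^k)$, where $\alpha_k$ is the sum of the norms of all nested commutators of $k+1$ terms \cite{childs}. Each truncated term has norm at most $2\beta_L|J_{ij}|$. In a nonzero commutator, each new term touches one of at most $k+1$ oscillators already present. Hence $\alpha_k=O(M\beta_L^{k+1})$. Each factor of the formula acts on $2\lceil\log_2L\rceil$ qubits and costs $O(L^4)$ CNOT gates \cite{shende}. Thus $\psi_L$ is prepared within a distance $\delta$ with
\begin{equation}\label{eq:gates}
O\Big(N_JL^4\Big[1+(L^2\eps)^{1+1/k}(M/\delta)^{1/k}\Big]\Big)
\end{equation}
CNOT gates. It remains to find how large $L$ must be.

\section*{Fidelity}

We use the fidelity $F=\bra\psi\rho\ket\psi$ between an exact state and the output $\rho$, read as a state of the oscillators. When the output is $\psi_L$, we have $1-F\le\|\psi-\psi_L\|^2$. For any $L$-completion, differentiating $e^{i(\eps-\tau)\tilde K}\psi_L(\tau)$ with respect to $\tau$ gives the usual Duhamel bound
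\begin{equation}\label{eq:duhamel}
\big\|e^{i\eps\tilde K}\ket{\mathbf 0}-\psi_L(\eps)\big\|\le\int_0^\eps\|V\psi_L(\tau)\|\,d\tau,\qquad V=(1-P_L)KP_L .
\end{equation}

We begin with the small circuits. For the pair, $\|V\psi_L\|=\beta_L|\phi^{(L)}_{L-1}|$. By Cramer's rule, the Laplace transform of $\beta_L\phi^{(L)}_{L-1}$ is $(2L)!/\prod_k(s-ie_k)$, where the $e_k$ are the $L$ real eigenvalues of the truncated chain. This function is thus $(2L)!$ times a convolution of $L$ functions of unit modulus, and it is bounded by $(2L)!\,\tau^{L-1}/(L-1)!$. We get
\begin{equation}\label{eq:pair}
\|\psi-\psi_L\|\le\delta_L:=\frac{(2L)!}{L!}\,\eps^L ,
\end{equation}
which is an instance of a known bound for the Lanczos method \cite{jawecki}. Table~\ref{tab} lists the resulting values.

\begin{table}[h!]
\caption{Resources for the pair, and the bound $\delta_L^2$ on the noiseless infidelity. The value $\eps=0.005$ is the largest one used in \cite{sabin}. The count in parentheses is for the heavy-hexagon layout.}\label{tab}
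\begin{tabular}{lcccccc}
\hline
Circuit & Qubits & CNOTs & Excitations & Order & $\eps=0.005$ & $\eps=0.02$\\
\hline
Ref.~\cite{sabin} & 6 & 9 & 2 & $\eps^4$ & $9.0\cdot10^{-8}$ & $2.4\cdot10^{-5}$\\
$q=1$ & 2 & 1 & 2 & $\eps^4$ & $9.0\cdot10^{-8}$ & $2.4\cdot10^{-5}$\\
$q=2$ & 4 & 3 & 6 & $\eps^8$ & $1.2\cdot10^{-12}$ & $7.3\cdot10^{-8}$\\
$q=3$ & 6 & 6 (7) & 14 & $\eps^{16}$ & $4.2\cdot10^{-20}$ & $1.8\cdot10^{-10}$\\
\hline
\end{tabular}
\end{table}

To see that these circuits are optimal, let $\xi_L$ be the $(L+1)$-th largest Schmidt coefficient of $\psi$. Any mixture of states of Schmidt rank at most $L$ satisfies
\begin{equation}\label{eq:schmidt}
1-F\ge\xi_L^2 .
\end{equation}
For $L=2^q$ this covers every encoding with $q$ qubits per oscillator. It also covers every circuit with $q$ CNOT gates between $A$ and $B$, even with local ancillas and post-selected local measurements. Now fix $L$ and let $\eps\to0$. Equation~(\ref{eq:chain}) gives $\phi_n^{(L+1)}=\delta_n[1+O(\eps)]$ for $n\le L$. By Weyl's inequality for singular values, the Schmidt coefficients of two states differ by at most their distance, and $\|\psi-\psi_{L+1}\|=O(\eps^{L+1})$. Hence $\xi_L=\delta_L[1+O(\eps)]$, and the infidelity $\delta_L^2$ is optimal to leading order, including its coefficient.

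Equation~(\ref{eq:pair}) applies only to the pair, and it diverges as $L$ grows. For a general network we use exponential weights, in the spirit of Combes and Thomas \cite{combes} and Davies \cite{davies}. The new step is to take a \emph{sum} of single-oscillator weights and show, by a rearrangement inequality, that unequal occupations do not speed up its growth.

Fix a parameter $E\ge8L$. Let $w_0=1$ and, for $n\ge1$,
\begin{equation}\label{eq:weights}
\theta_n=\arsinh\frac{E}{2\beta_n},\qquad w_n=e^{2(\theta_1+\dots+\theta_n)},\qquad x_n=\sqrt{\frac{w_nw_{n-1}}{\beta_n}} .
\end{equation}
The increments of the weights are
\[
\Delta_n:=w_n-w_{n-1}=2\sinh\theta_n\,\sqrt{w_nw_{n-1}}=\frac{Ex_n}{\sqrt{\beta_n}} .
\]
For $n\le L$ we have
\[
\sqrt{\frac{\beta_{n+1}}{\beta_n}}\le\frac{2n+1}{2n-1}=1+\frac{4n}{\beta_n}\le1+\sinh\theta_n\le e^{\theta_n},
\]
so that $x_{n+1}/x_n=e^{\theta_n+\theta_{n+1}}\sqrt{\beta_n/\beta_{n+1}}\ge1$. Both $x_n$ and $\beta_n$ are therefore nondecreasing. For $1\le n,m\le L$, rearrangement and then Cauchy--Schwarz give
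\begin{align}
\sqrt{\beta_n\beta_m}\,(\Delta_n+\Delta_m)
&=E\big(\sqrt{\beta_m}\,x_n+\sqrt{\beta_n}\,x_m\big)\nonumber\\
&\le E\big(\sqrt{\beta_n}\,x_n+\sqrt{\beta_m}\,x_m\big)\nonumber\\
&=E\big(\sqrt{w_nw_{n-1}}+\sqrt{w_mw_{m-1}}\big)\nonumber\\
&\le E\sqrt{(w_n+w_m)(w_{n-1}+w_{m-1})} .\label{eq:key}
\end{align}

Define the diagonal operators $W=\sum_iw_{n_i}$ and $W_{ij}=w_{n_i}+w_{n_j}$. On the range of $P_L$, consider the matrix
\begin{equation}\label{eq:matrix}
W_{ij}^{-1/2}\,P_L[K_{ij},W]P_L\,W_{ij}^{-1/2}.
\end{equation}
It has at most two nonzero entries in each row and column. By Eq.~(\ref{eq:key}) each has modulus at most $E$, so its norm is at most $2E$. Since $D$ commutes with $W$, the expectation values in $\psi_L(\tau)$ obey
\[
\frac{d\langle W\rangle}{d\tau}\le2E\sum_{i<j}|J_{ij}|\langle W_{ij}\rangle\le2E\langle W\rangle ,
\]
and therefore $\langle W\rangle\le Me^{2E\tau}$.

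Next we bound $V$. Let $T$ count the oscillators at level $L-1$, so that $T\le W/w_{L-1}$. The entry of $V$ that raises oscillators $i$ and $j$ has modulus at most $|J_{ij}|\beta_L$. One of the two must start at level $L-1$, so the absolute sum of a column is at most $\beta_LT$. In a nonzero row some oscillator is at level $L$, and it must be one of the two that were raised, so the absolute sum of a row is at most $\beta_L$. Cauchy--Schwarz then gives
\[
\|V\psi_L(\tau)\|^2\le\beta_L^2\langle T\rangle\le\frac{\beta_L^2Me^{2E\tau}}{w_{L-1}} .
\]
Inserting this in Eq.~(\ref{eq:duhamel}) gives our first main result. \emph{For every network (\ref{eq:K}), every $L$-completion, every $\eps\ge0$ and every $E\ge8L$,}
\begin{equation}\label{eq:main}
\big\|e^{i\eps\tilde K}\ket{\mathbf 0}-\psi_L(\eps)\big\|\le\sqrt M\;\frac{\beta_L}{E}\,\exp\Big(E\eps-\sum_{n=1}^{L-1}\arsinh\frac{E}{2\beta_n}\Big).
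\end{equation}
For $0<\eps\le1/8$, the choice $E=L/\eps$ and the inequality $e^{\theta_n}\ge E/\beta_n$ give the simpler bound $\sqrt M\,(2L)!\,(e\eps/L)^L$.

The interaction $K_{ij}$ is only part of the coupling between squared momenta derived in \cite{bose22}, which is $(a_i^\dagger-a_i)^2(a_j^\dagger-a_j)^2$. The same proof covers this complete coupling. Each row and column of the matrix (\ref{eq:matrix}) acquires at most six more entries.

Two of them are exchanges $(n-1,m)\leftrightarrow(n,m-1)$. They are bounded by $E$, using $|\Delta_n-\Delta_m|\le\Delta_n+\Delta_m$ and the other pairing in the last step of Eq.~(\ref{eq:key}). The remaining four are moves $(n-1,m)\leftrightarrow(n,m)$ of a single oscillator, for which the commutator has modulus $E(4m+1)x_n$. Since $\sqrt{\beta_n}\ge2n-2/3$, we have $4m+1\le2\sqrt{\beta_n}$ if $m<n$. If $m\ge n$, we have $4m+1\le2\sqrt{\beta_n}+2\sqrt{\beta_m}$ and $x_n\le x_m$. In both cases
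\[
(4m+1)x_n\le2\big(\sqrt{w_nw_{n-1}}+w_m\big)\le2\sqrt{(w_n+w_m)(w_{n-1}+w_m)},
\]
so these entries are bounded by $2E$. The norm of (\ref{eq:matrix}) is now at most $12E$. In $V$, the partner of the oscillator that reaches level $L$ can go up, go down or stay, with factors at most $\sqrt{\beta_L}$, $\sqrt{\beta_L}$ and $2\sqrt{\beta_L}$. The bounds on the row and column sums thus grow by a factor of four, while the time integral gains a factor $1/6$. Hence \emph{Eq.~(\ref{eq:main}) holds for the complete coupling, with $6\eps$ in place of $\eps$ on its right-hand side.}

We return to Eq.~(\ref{eq:K}) and optimize $E$. For $0<\lambda\le\infty$, define
\begin{equation}\label{eq:I}
f_\lambda(\sigma)=\int_0^\lambda\arsinh\frac{\sigma}{8x^2}\,dx,\qquad I(\lambda)=\max_{\sigma>0}\,[f_\lambda(\sigma)-\sigma].
\end{equation}
The derivative $f_\lambda'(\sigma)=\int_0^\lambda(\sigma^2+64x^4)^{-1/2}dx$ decreases from $\infty$ to $0$, so the maximizer is unique. From $\int_0^\infty(1+u^4)^{-1/2}du=\Gamma(1/4)^2/(4\sqrt\pi)$ we find
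\begin{equation}
f_\infty(\sigma)=2\sqrt{\gamma\sigma},\qquad I(\infty)=\gamma:=\frac{\Gamma(1/4)^4}{128\pi}\approx0.4297 .
\end{equation}
All the maximizers lie in $(0,\gamma]$, and $f_\lambda$ is continuous in $\lambda$, uniformly for bounded $\sigma$. So $I$ is positive, continuous and strictly increasing on $(0,\infty]$.

Let $\eps\to0$ with $L\eps\to\lambda<\infty$, and take $E=\sigma/\eps^2$, which eventually exceeds $8L$. Since $4(n-1)^2\le\beta_n\le4n^2$ and $\eps\theta_1\to0$, comparison with the integral of a monotone function gives
\begin{equation}\label{eq:riemann}
\eps\sum_{n=1}^{L-1}\theta_n\longrightarrow f_\lambda(\sigma).
\end{equation}
With the best $\sigma$, Eq.~(\ref{eq:main}) becomes
\begin{equation}\label{eq:upper}
\big\|e^{i\eps\tilde K}\ket{\mathbf 0}-\psi_L\big\|\le\sqrt M\,e^{-[I(\lambda)-o(1)]/\eps},
\end{equation}
where the $o(1)$ does not depend on $M$, $J$, $D$ or $\tilde K$. This also holds for $\lambda=\infty$. Indeed, both $\tilde K$ and $P_LKP_L$ are then $L'$-completions for $L'=\lfloor\lambda'/\eps\rfloor$. We compare both states with $\psi_{L'}$ and let $\lambda'\to\infty$.

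Our second main result is that this exponent is exact. \emph{For the pair, as $\eps\to0$ with $L\eps\to\lambda$,}
\begin{align}
\|\psi_{L+1}-\psi_L\|&=e^{-[I(\lambda)+o(1)]/\eps}\qquad(0<\lambda\le\infty),\label{eq:sharp1}\\
\xi_L&=e^{-[I(\lambda)+o(1)]/\eps}\qquad(0<\lambda<\infty),\label{eq:sharp2}
\end{align}
\emph{where $\xi_L$ may be that of any exact state.} The upper bounds follow from Eq.~(\ref{eq:upper}), because $\xi_L\le\|\psi-\psi_L\|$. The lower bounds are proved in the Appendix.

By Eqs.~(\ref{eq:schmidt}) and (\ref{eq:sharp2}), no encoding with $L$ states per oscillator has a better exponent than ours. Equation~(\ref{eq:sharp1}) with $\lambda=\infty$ places no limit on how fast $L$ grows, and therefore
\begin{equation}
\liminf_{L\to\infty}\|\psi_{L+1}(\eps)-\psi_L(\eps)\|=e^{-[\gamma+o(1)]/\eps}.
\end{equation}
So for all small $\eps>0$ the simulation fails to converge as qubits are added. By Eq.~(\ref{eq:upper}), all large cutoffs and all self-adjoint extensions nevertheless agree to this same exponential accuracy.

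Finally, let $M\to\infty$ with $\eps=\kappa/\ln M$ and $L\eps\to\lambda$. For every network, Eq.~(\ref{eq:upper}) bounds the error by $M^{1/2-I(\lambda)/\kappa+o(1)}$, which vanishes if $\kappa<2I(\lambda)$.

For $\kappa>2I(\lambda)$, take $M/2$ uncoupled pairs. The overlap between $\psi_L$ and $\psi_{L+1}$ for one pair is real, so it equals $1-\|\psi_{L+1}-\psi_L\|^2/2$. By Eq.~(\ref{eq:sharp1}), the overlap for the whole network is
\begin{equation}
\big(1-M^{-2I(\lambda)/\kappa+o(1)}\big)^{M/2}\longrightarrow0 .
\end{equation}
If $\lambda<\infty$, consider also any output in which each oscillator is confined to some $L$-dimensional subspace. An exact state of one pair has weight at most $1-\xi_L^2$ on such subspaces. The fidelity with $M/2$ copies of it is thus at most $(1-\xi_L^2)^{M/2}$, which tends to zero by Eq.~(\ref{eq:sharp2}). The least cutoff that works for all networks is therefore fixed, to leading order, by $2I(L\eps)=\eps\ln M$.

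Since $I(\lambda)$ increases to $\gamma$, we arrive at our third main result. \emph{There is a sharp threshold at}
\begin{equation}\label{eq:threshold}
gt\,\ln M=2\gamma=\frac{\Gamma(1/4)^4}{64\pi}\approx0.859 .
\end{equation}
\emph{For $\kappa<2\gamma$, every network is simulated with vanishing error using $\log_2\ln M+O(1)$ qubits per oscillator. For $\kappa>2\gamma$, there are networks for which consecutive cutoffs give asymptotically orthogonal states, however large the cutoffs are.}

The gate count below the threshold follows directly. For a target error $\delta<1$, put $\ell=\ln(\sqrt M/\delta)$ and suppose that $\eps\ell\le\gamma'$ for a fixed $\gamma'<\gamma$. Choose a finite $\lambda$ with $I(\lambda)>\gamma'$, and take $L=\lceil\lambda\ell/\gamma'\rceil$. The right-hand side of Eq.~(\ref{eq:main}) increases with $\eps$, so we may evaluate it at $\eps=\gamma'/\ell$, where it is below $\delta$ for large $\ell$. For $D=0$, Eq.~(\ref{eq:gates}) then gives a state within $2\delta$ of every exact state, using
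\begin{equation}
M[\log_2\ell+O(1)]\ \text{qubits}\quad\text{and}\quad O\big(N_J\,\ell^{\,5+1/k}(M/\delta)^{1/k}\big)\ \text{CNOT gates},
\end{equation}
for any fixed even $k$. At fixed $\delta$, this is almost linear in the number of couplings when no oscillator is isolated.

\section*{Conclusions and discussion}

We have extended the digital simulation of \cite{sabin} to arbitrary cutoffs and arbitrary networks. The perturbative estimate of the fidelity is replaced by the explicit bound (\ref{eq:main}), which does not depend on the physics above the cutoff. Its exponent is exact, and uncoupled pairs are the worst case among all networks. This fixes the number of levels that a simulation needs, and the time (\ref{eq:threshold}) up to which its output is guaranteed to be independent of the cutoff.

The results also bear on the suggestion in \cite{sabin} that two oscillators with about fifty excitations would be hard to simulate classically. By Eq.~(\ref{eq:chain}), the evolution of the ground state in that case involves only a $26\times26$ matrix. Any quantum advantage must come from the number of oscillators, and we make no hardness claim for that regime.

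Table~\ref{tab} refers to ideal gates. On present devices gate noise exceeds these errors, so the immediate benefit is that the target state of \cite{sabin} takes one CNOT instead of nine. Our optimality statements are asymptotic and concern $D=0$. With trap energies or the complete momentum coupling we have proved only upper bounds on the error, and detuning may allow much longer times. It also remains open whether local observables of a connected network stay independent of the cutoff beyond the threshold.

\section*{Appendix: Lower bounds for the pair}

We prove the lower bounds in Eqs.~(\ref{eq:sharp1}) and (\ref{eq:sharp2}) by inverting Laplace transforms at a saddle point, as in the theory of strong large deviations \cite{chaganty}. Limits such as (\ref{eq:limits}) below are familiar for orthogonal polynomials with varying coefficients \cite{kuijlaars}. Growth constants like that of $f_\infty$ are the subject of Valent's conjecture on indeterminate moment problems \cite{berg,bochkov}. We need estimates that are uniform in the cutoff, so we derive them directly.

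\emph{Laplace transforms.} Let $A_N$ be the $N\times N$ symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\beta_1,\dots,\beta_{N-1}$, with rows labelled from $0$. Define $Q_{-1}=0$, $Q_0=1$ and
\begin{equation}\label{eq:rec}
\beta_{n+1}Q_{n+1}(s)=sQ_n(s)+\beta_nQ_{n-1}(s),\qquad Z_L:=\beta_{L+1}Q_LQ_{L+1}.
\end{equation}
Then $C_n:=\beta_1\cdots\beta_nQ_n$ satisfies $C_{n+1}=sC_n+\beta_n^2C_{n-1}$, so $C_n=\det(s-iA_n)$. The zeros of $Q_n$ are thus imaginary, with modulus at most $2\beta_n$. Denoting Laplace transforms by hats, Cramer's rule gives
\begin{equation}\label{eq:lap1}
\hat\phi_n^{(N)}=\frac{G_n}{Q_n},\qquad G_n(s)=\big[(s-iA_N)^{-1}\big]_{nn}\qquad(n<N).
\end{equation}
In particular, $\hat\phi_L^{(L+1)}=1/(\beta_{L+1}Q_{L+1})$. For $\re s>0$, the spectral theorem gives
\begin{equation}\label{eq:G}
\frac{\re s}{(|s|+2\beta_N)^2}\le\re G_n\le|G_n|\le\frac1{\re s}.
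\end{equation}
The difference $\hat\phi^{(L+1)}-\hat\phi^{(L)}$ solves the homogeneous transformed equations (\ref{eq:chain}) in rows $0,\dots,L-1$. It is therefore proportional to $(-1)^nQ_n$ for $n\le L$. Its value at $n=L$ fixes the constant:
\begin{equation}\label{eq:lap2}
\hat\phi_n^{(L+1)}-\hat\phi_n^{(L)}=(-1)^{L-n}\frac{Q_n}{Z_L}\qquad(n\le L).
\end{equation}
Multiplying the recurrence by $\overline{Q_n}$, taking real parts and summing, we find
\begin{equation}\label{eq:CD}
|Z_L|\ge\beta_{L+1}\re\big(Q_{L+1}\overline{Q_L}\big)=(\re s)\sum_{k=0}^L|Q_k|^2 .
\end{equation}
Let $\Phi$ stand for either $G_n/Q_n$ or $Q_n/Z_L$. In both cases, for $\re s>0$ and $|s|>2\beta_n$,
\begin{equation}\label{eq:tail}
|\Phi(s)|\le\frac1{(\re s)\,|Q_n(s)|}\le\frac1{\re s}\Big(\frac{|s|}{\beta_n}-2\Big)^{-n}.
\end{equation}

\emph{Growth of the polynomials.} Put $s=\sigma/\eps^2$, and let $\eps\to0$ with $n\eps\to\nu\in(0,\infty)$ and $L\eps\to\lambda\in(0,\infty]$. We claim that
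\begin{equation}\label{eq:limits}
\eps\ln Q_n\to f_\nu(\sigma),\qquad\eps\ln Z_L\to2f_\lambda(\sigma),
\end{equation}
locally uniformly in $\re\sigma>0$. All branches are taken to be real for $\sigma>0$.

Suppose first that $\sigma$ is real. The numbers $\mu_n=s/2+(s^2/4+\beta_n^2)^{1/2}$ increase with $n$, starting from $\mu_0=s$. They satisfy $\mu_n(\mu_n-s)=\beta_n^2$, and hence
\[
s\mu_n+\beta_n^2\le\mu_n\mu_{n+1},\qquad s\mu_{n-1}+\beta_n^2\ge\mu_{n-1}\mu_n .
\]
By induction, $\mu_0\cdots\mu_{n-1}\le C_n\le\mu_1\cdots\mu_n$. With $E=s$ in Eq.~(\ref{eq:weights}) we have $\mu_n=\beta_ne^{\theta_n}$ for $n\ge1$, so
\[
\frac{s}{\mu_n}\,e^{\theta_1+\dots+\theta_n}\le Q_n\le e^{\theta_1+\dots+\theta_n}.
\]
The ratio $s/\mu_n$ has a positive limit. Equation~(\ref{eq:riemann}) now gives the first limit in (\ref{eq:limits}), and also the second if $\lambda<\infty$.

If $\lambda=\infty$, Eq.~(\ref{eq:CD}) gives $\liminf\eps\ln Z_L\ge2f_\nu$ for every $\nu$. For the opposite bound, let $y_k=\sqrt{\beta_{k+1}}\,Q_k$. Since $\beta_k\beta_{k+2}\le\beta_{k+1}^2$ and $\beta_{k+2}\le9\beta_{k+1}$, the recurrence gives
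\[
y_{k+1}\le\Big(1+\frac{3s}{\beta_{k+1}}\Big)\max(y_k,y_{k-1}).
\]
Moreover, $\sum_{k>n}1/\beta_k\le1/(4n)$. For all $L\ge n$ we get
\[
Z_L\le y_Ly_{L+1}\le e^{3s/(2n)}\max(y_n,y_{n-1})^2 .
\]
Thus $\limsup\eps\ln Z_L\le2f_\nu+3\sigma/(2\nu)$. Letting $\nu\to\infty$ proves the claim for real $\sigma$.

Since all the zeros are imaginary, the $\sigma$-derivatives of $\eps\ln Q_n$ and $\eps\ln Z_L$ have positive real part in $\re\sigma>0$. They therefore form normal families. No subsequence tends to infinity, because they are positive on $[1,2]$ and their integrals there converge. Every limit is determined by its values on the real axis. Integrating from $\sigma=1$ proves Eq.~(\ref{eq:limits}).

\emph{Inversion.} For $\Phi=G_n/Q_n$, take $N=\lfloor\Lambda/\eps\rfloor$ with $\nu<\Lambda<\infty$. For $\Phi=Q_n/Z_L$, take $\nu<\lambda$. By Eqs.~(\ref{eq:G}) and (\ref{eq:limits}), the function $h_\eps(\sigma)=-\eps\ln\Phi(\sigma/\eps^2)$ converges locally uniformly, with all its derivatives, to
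\[
h=f_\nu\qquad\text{or}\qquad h=2f_\lambda-f_\nu ,
\]
respectively. In both cases $h$ is an integral of $\arsinh(\sigma/8x^2)$ against a weight that lies between $0$ and $2$ and equals $1$ on $(0,\nu)$. So there is a unique $\sigma_0\in(0,4\gamma]$ with $h'(\sigma_0)=1$, and $h''(\sigma_0)<0$. The identity $\re\sinh(\alpha+i\vartheta)=\sinh\alpha\cos\vartheta$ shows that $\re\arsinh z>\arsinh\re z$ for non-real $z$ with $\re z>0$. Hence
\begin{equation}\label{eq:gap}
\re h(\sigma_0+iu)>h(\sigma_0)\qquad(u\ne0).
\end{equation}
Since $h_\eps$ is real on the real axis, there are real points $\sigma_\eps\to\sigma_0$ with $h_\eps'(\sigma_\eps)=1$. The inverse transform of $\Phi$ at time $\eps$ is
\begin{equation}
\varphi(\eps)=\frac1{2\pi\eps^2}\int_{-\infty}^{\infty}\exp\frac{\sigma_\eps+iu-h_\eps(\sigma_\eps+iu)}{\eps}\,du .
\end{equation}

We split the integral into three ranges. For $|u|\le\eta$, with $\eta$ small and fixed, the numerator in the exponent is
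\[
\sigma_\eps-h_\eps(\sigma_\eps)-\tfrac12|h_\eps''(\sigma_\eps)|u^2+O(|u|^3),
\]
uniformly in $\eps$. After setting $u=\sqrt\eps\,v$, dominated convergence shows that this range contributes
\[
[1+o(1)]\sqrt{2\pi\eps/|h''(\sigma_0)|}\;e^{[\sigma_\eps-h_\eps(\sigma_\eps)]/\eps}
\]
to the integral. For $|u|>R$, with $R$ large and fixed, Eq.~(\ref{eq:tail}) bounds the integrand by $e^{\sigma_\eps/\eps}(8\nu^2/|u|)^n$ for small $\eps$. Since $n\sim\nu/\eps$, this range is exponentially smaller than the first once $R$ is large enough. The range $\eta<|u|\le R$ is also exponentially smaller, by Eq.~(\ref{eq:gap}) and uniform convergence. We conclude that
\begin{equation}\label{eq:saddle}
\eps\ln|\varphi(\eps)|\longrightarrow-\max_{\sigma>0}\,[h(\sigma)-\sigma].
\end{equation}

For $\Phi=Q_n/Z_L$, Eq.~(\ref{eq:lap2}) shows that $|\varphi(\eps)|$ is the modulus of one component of $\psi_{L+1}-\psi_L$. As $\nu\uparrow\lambda$, the function $2f_\lambda-f_\nu$ tends to $f_\lambda$ uniformly on $[0,4\gamma]$. The maximum in Eq.~(\ref{eq:saddle}) thus tends to $I(\lambda)$, which proves Eq.~(\ref{eq:sharp1}).

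For $\Phi=G_n/Q_n$, fix $\zeta>0$ and $\Lambda>\lambda+2\zeta$. Equation~(\ref{eq:saddle}) holds along every sequence with $n\eps\to\nu\in(0,\Lambda)$. By compactness, $\eps\ln|\phi_n^{(N)}|+I(n\eps)\to0$ uniformly for $\zeta\le n\eps\le\lambda+2\zeta$. For small $\eps$ there are more than $L$ such indices. The $(L+1)$-th largest Schmidt coefficient of $\psi_N$ is therefore at least $e^{-[I(\lambda+2\zeta)+o(1)]/\eps}$. It differs from $\xi_L$ by at most
\[
\|\psi-\psi_N\|\le e^{-[I(\Lambda)-o(1)]/\eps},
\]
which is exponentially smaller. Letting $\zeta\to0$ proves Eq.~(\ref{eq:sharp2}).

\begin{backmatter}

\section*{Availability of data and materials}
No data were generated in this work.

\end{backmatter}
\end{document}
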